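# Abelian partners of torus curves: existence and non-existence

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

Following Artal Bartolo [1], two reduced complex plane curves of equal degree form a *Zariski pair* if they are embedded in the same way in their tubular neighborhoods, but not in $\mathbb P^2$.

Throughout, $2\le p<q$ are coprime integers and $k\ge1$. As in [9], a singular point is *of type $(p,q)$* if it has the equation $x^p+y^q=0$ in some analytic coordinates. Let $V(p,q,k)$ be the family of plane curves of degree $pqk$ whose singular locus consists of $pqk^2$ points of type $(p,q)$. These curves are irreducible, since their singular points are unibranch. The family contains the general *torus curve*
$$C_{p,q,k}\ :\ f^p+g^q=0,\qquad \deg f=qk,\quad \deg g=pk .$$
Its complement has the non-abelian fundamental group $\langle a,b,c\mid a^p=b^q=c,\ c^k=1\rangle$ (Oka [7] for $k=1$, and [11] in general).

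**Definition.** An *abelian partner* of $C_{p,q,k}$ is a curve $C\in V(p,q,k)$ such that $\pi_1(\mathbb P^2\setminus C)$ is abelian.

An abelian partner forms a Zariski pair with $C_{p,q,k}$. Zariski's sextics [12], [13] settle the case $(2,3,1)$. Shimada [9] used Kummer coverings to obtain two infinite series, $(3,q,1)$ and $(2,q,2)$. By pulling back [11], one may replace $k$ by any multiple. We know of no earlier example with $p\ge4$.

It is natural to ask whether every $C_{p,q,k}$ has an abelian partner. We show that the answer is negative, and we locate the threshold up to an absolute constant.

**Theorem I.** *If $p\le3$, or if $qk>4p^2$, then $C_{p,q,k}$ has an abelian partner.*

Thus every type $(p,q)$ occurs, and for each $p$ at most finitely many $(q,k)$ are missing.

**Theorem II.** *Suppose that $qk\le p^2/10$ and $q\le p^2/200$. Then every member of $V(p,q,k)$ has an equation $f^p+g^q=0$. The family $V(p,q,k)$ is irreducible and contains no Zariski pair.*

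So abelian partners exist when $qk/p^2>4$, and do not exist when $qk/p^2\le1/200$. For $k\ge20$ the latter constant is $1/10$. We leave the intermediate range open. The analytic type of the singular points is essential in Theorem II, as the remark at the end shows.

For Theorem I we use curves $af^p+g^q=0$ with $\deg a=p$. They lack $pk$ singular points, which we supply by linear conditions on $f$. Curves $af^2+bg^3=0$, without such additional points, appear in the work of Greuel, Lossen and Shustin [4] on reducible equisingular families. We compute the fundamental group by passing to the total space of a family, a method due to Shimada [9], [10].

The proof of Theorem II starts from the fact, due to du Plessis and Wall [2], that a large Tjurina number forces a Jacobian syzygy of low degree. Points of type $(p,q)$ also force a relation of low degree involving second derivatives. The two relations form an integrable system, from which we recover a pencil and then the polynomials $f$ and $g$.

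## §1. Construction of abelian partners

Let $a$ be a product of $p$ distinct linear forms. Let $g=0$ be a smooth curve of degree $pk$ missing the singular points of $a=0$. For a form $f$ of degree $qk-1$, consider
$$C_f\ :\ af^p+g^q=0 .$$
We shall use three observations.

**(a)** Suppose that $f=0$ is transverse to $g=0$ and misses $\{a=g=0\}$. Then the singular points of $C_f$ on $ag=0$ are the $pqk^2-pk$ points $f=g=0$, and they are of type $(p,q)$.

**(b)** Outside $ag=0$, the curve $C_f$ is locally given by $f=\phi$, where $\phi$ is a branch of $(-g^q/a)^{1/p}$. Let $f$ move in an affine space of forms with direction $L$. Bertini's theorem, applied on the étale covering defined by $\phi$, shows that a general $C_f$ is smooth outside $ag=0$ and the base locus of $L$.

**(c)** If $C_f$ is non-reduced, then $f$ vanishes at two distinct points of $\{a=g=0\}$. Indeed, a multiple component meets each line of $a=0$ in a singular point of $C_f$, and there $g=f=0$.

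### 1.1. The fundamental group

**Proposition 1.** *Put $C_t=C_{f+th}$ for $t\in\mathbb A^1$. Suppose that every $C_t$ is reduced, that a general $C_t$ is irreducible, and that some linear factor $\ell$ of $a$ does not divide $h$. Then $\pi_1(\mathbb P^2\setminus C_t)$ is cyclic for general $t$.*

*Proof.* Put $U_t=\mathbb P^2\setminus C_t$ and $U=\{(P,t)\,;\,P\in U_t\}$. A point $O$ with $\ell(O)=0$ and $g(O)\neq0$ gives a section of $U\to\mathbb A^1$. This map is a locally trivial fibration outside a finite set $\Sigma\subset\mathbb A^1$.

For $t_0\in\Sigma$, choose a line through $O$ transverse to $C_{t_0}$. For $t$ near $t_0$, the group $\pi_1(U_t,O)$ is generated by loops in this line that do not depend on $t$. Hence the monodromy acts trivially, and the part of $U$ over $\mathbb A^1\setminus\Sigma$ has the group $\pi_1(U_t)\times\pi_1(\mathbb A^1\setminus\Sigma)$. The fibers over $\Sigma$ are irreducible, and their meridians can be taken in the section. Restoring these fibers therefore kills exactly the second factor. Thus $\pi_1(U_t)\cong\pi_1(U)$ for general $t$.

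We now use Nori's lemma [6, Lemma 1.5]. If a dominant morphism $X\to Y$ of smooth connected varieties has connected general fiber $\Phi$, and all fibers outside a subset of codimension 2 have a smooth point, then $\pi_1(\Phi)\to\pi_1(X)\to\pi_1(Y)\to1$ is exact.

The curves $C_t$ are not all equal, so they have only finitely many common points. The lemma therefore applies to $U\to\mathbb P^2$, and $\pi_1(U)$ is generated by the loops in a general fiber. Take this fiber over a small bidisc around a general point of $\ell=0$. We may use $u=a/g^q$ as one coordinate on the bidisc and $z=f+th$ as the fiber coordinate. The part of $U$ over the bidisc is then the product of a disc with
$$\{(u,z)\,;\ |u|<\varepsilon,\ uz^p\ne-1\}.$$
By the scaling $(u,z)\mapsto(\lambda^pu,z/\lambda)$, this set has the same fundamental group as $\{uz^p\neq-1\}\subset\mathbb C^2$. That group is cyclic, by Nori's lemma applied to the projection to $z$, whose general fiber is $\mathbb C^*$. ∎

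### 1.2. The general construction

**Proposition 2.** *If $qk>4p^2$, then some $C_f$ is an abelian partner of $C_{p,q,k}$.*

*Proof.* Take a smooth curve $\Gamma=\{\gamma=0\}$ of degree $2p$, and points $P_1,\dots,P_{pk}$ of $\Gamma$ outside $ag=0$. At $P_i$ choose coordinates $(x,y)$ with $\Gamma=\{x=0\}$, and a branch $\phi_i$ of $\phi$. Let $T$ be the finite scheme defined at each $P_i$ by $(x^p,y^q)$.

Filter $\mathcal O_T$ by the ideals $\gamma^j\mathcal O_T$, $0\le j<p$. Each graded piece is the structure sheaf of the divisor $q\sum P_i$ on $\Gamma$. The line bundle $\mathcal O_\Gamma(qk-3-2pj)(-q\sum P_i)$ has degree at least
$$pqk-6p-4p^2(p-1)>2p(2p-3)=\deg K_\Gamma ,$$
so its $H^1$ vanishes. Hence the multiples of $\gamma^j$ of degree $qk-3$ map onto the $j$-th piece. It follows that $H^1(\mathcal I_T(qk-3))=0$. By Castelnuovo–Mumford regularity, $\mathcal I_T(qk-2)$ is globally generated.

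The forms $f$ of degree $qk-1$ such that $f\equiv\phi_i \bmod (x^p,y^q)$ at every $P_i$ thus form a non-empty affine space $\mathcal A$. Its direction $H^0(\mathcal I_T(qk-1))$ generates $\mathcal I_T$ and separates points outside $T$. For general $f\in\mathcal A$ we have $f-\phi_i=ux^p+vy^q$ with units $u,v$. By (a) and (b), $C_f\in V(p,q,k)$.

By (c), the non-reduced curves lie in a subset of codimension 2 of $\mathcal A$. So Proposition 1 applies to a general line in $\mathcal A$. ∎

### 1.3. Double points

**Proposition 3.** *For every odd $q\ge5$, the curve $C_{2,q,1}$ has an abelian partner.*

*Proof.* Take
$$a=X^2+Y^2,\qquad g=-(X+Y+Z)^2-XY .$$
At $P_1=(1:0:0)$, in the coordinates $y=Y/X$ and $z=Z/X$, we have
$$\phi=\bigl((1+y+z)^2+y\bigr)^{q/2}(1+y^2)^{-1/2},\qquad \phi(0,z)=(1+z)^q .$$
On a form $f$ of degree $q-1$ we impose the condition
$$f-\phi\in(y^2,\ yz^{(q+1)/2},\ z^q),$$
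together with the condition at $P_2=(0:1:0)$ obtained by interchanging $X$ and $Y$. Each condition prescribes certain coefficients of $f$. The only monomials concerned by both are $Z^{q-1}$ and, if $q=5$, $XYZ^2$. On these the two prescriptions agree by symmetry. We obtain a non-empty affine space whose direction contains all multiples of $X^2Y^2$.

On $Y=0$ we have $Xf=(X+Z)^q-Z^q$. So $f$ and $g$ have no common zero on this line, and the equation of $C_f$ restricts to
$$-Z^q\bigl(2(X+Z)^q-Z^q\bigr).$$
Hence $P_1$ is the only singular point of $C_f$ on $Y=0$. Give $y,z$ the weights $q,2$. Then $f-\phi$ equals $\lambda y^2-z^q$ plus terms of higher weight. So $P_1$ is of type $(2,q)$ when $\lambda\ne0$, which holds for general $f$. The same applies on $X=0$. By (a) and (b), a general $C_f$ lies in $V(2,q,1)$.

Fix such an $f$ and put $h=X^2Y^2Z^{q-5}$. A curve $C_{f+th}$ with $\lambda\neq0$ is reduced, since it has only an isolated singular point on $Y=0$. If $q\ge7$, then $\lambda$ does not depend on $t$.

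If $q=5$, then $\lambda=0$ for exactly one $t$. For this $t$, the coefficient of $X^2Y^2$ in $f+th$ is $10+\frac{15}2+\frac{15}8-\frac12=\frac{151}8$, and all other coefficients lie in $\frac12\mathbb Z$. The points $a=g=0$ are of the form $(1:\pm\sqrt{-1}:\zeta)$ with $\zeta$ an algebraic integer, so $f+th$ vanishes at none of them. By (c), this curve is also reduced.

In both cases Proposition 1 applies. ∎

### 1.4. Summary

Proposition 2 covers $qk>4p^2$. For $p\le3$ and $k=1$, abelian partners are given by Proposition 3 and by Series I of [9], which includes Zariski's sextic.

The pull-back of a member of $V(p,q,1)$ by three general forms of degree $k$ lies in $V(p,q,k)$. By [11, Corollary 1], the group of the pull-back is a central extension of the original group by $\mathbb Z/(k)$, and it is abelian if the original group is. This proves Theorem I.

## §2. Construction of a pencil

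In §§2–3 we assume the hypotheses of Theorem II and fix $C=\{F=0\}\in V(p,q,k)$. Its singular points will be called cusps. Put
$$d=pqk,\quad N=pqk^2,\quad \sigma=(p+q)k,\quad M=pq-p-q,\quad \kappa=qk/p .$$
Then
$$p>200,\quad \sigma<\frac d{100},\quad \kappa<\frac d{40000},\quad \kappa\le\frac p{10},\quad \sigma^2-N<3\kappa d. \tag{2.1}$$

At a cusp $P$ we dehomogenize $F$ and choose coordinates with $F=x^p+y^q$. For a germ $G$, let $w(G)$ be its order and $\operatorname{in}G$ its initial form for the weights $w(x)=q$, $w(y)=p$. If $w(G)<pq$, then $\operatorname{in}G$ is a monomial; we usually omit its coefficient. We have $(G\cdot C)_P\ge w(G)$, with equality unless $x^p+y^q$ divides $\operatorname{in}G$.

### 2.1. Relations of low degree

**Proposition 4.** *Let $G_1,G_2,G_3$ be forms of degrees $n_1,n_2,n_3$ that define a finite scheme of length at least $\lambda$. Put*
$$Q(m)=m^2-(n_1+n_2+n_3)m+n_1n_2+n_2n_3+n_3n_1-\lambda .$$
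*If $Q(m_0)<0$ for a real number $m_0$, then there is a non-trivial homogeneous relation $\sum B_iG_i=0$ of total degree less than $m_0$.*

*Proof.* We may assume that the length equals $\lambda$. The kernel $\mathcal K$ of $\bigoplus\mathcal O(-n_i)\to\mathcal O$ is a vector bundle of rank 2, with $c_1(\mathcal K)=-\sum n_i$ and $c_2(\mathcal K(m))=Q(m)$. The hypothesis gives $c_1^2>4c_2$. By Schwarzenberger's inequality [8, Chapter II], $\mathcal K$ is not semistable. So the least $m$ with $H^0(\mathcal K(m))\ne0$ satisfies $m<\frac12\sum n_i$.

A non-zero section of this least twist has finitely many zeros, whence $Q(m)\ge0$. Therefore $m$ is at most the smaller root of $Q$, which is less than $m_0$. ∎

**Proposition 5.** *(1) The curve $C$ is invariant under a foliation $\mathcal F$ of degree $r=\sigma-2+s_1$, where $s_1<3.1\kappa$.*

*(2) If $(1:0:0)\notin C$, there is a homogeneous relation*
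$$G_2F_{XX}+G_1F_X+G_0F=0 \tag{2.2}$$
*with $G_2\ne0$ and $\deg G_2=2\sigma-1+s_2$, where $s_2<13\kappa$.*

*In particular $r+2<d/90$ and $\deg G_2<d/45$.*

*Proof.* In Proposition 4 write $m=d-1+\rho$.

(1) For $F_X,F_Y,F_Z$ take $\lambda=N(p-1)(q-1)=d^2-\sigma d+N$. Then
$$Q=\rho^2+\rho+1-N-(\rho+2-\sigma)d .$$
At $\rho=\sigma-2+3.1\kappa$ this is less than $(\sigma+3.1\kappa)^2-N-3.1\kappa d$, which is negative by (2.1). The resulting relation is a vector field annihilating $F$, so it is not a multiple of the Euler field. It defines $\mathcal F$ after removal of a possible common factor, which has degree less than $d$ and is therefore prime to $F$.

(2) At each cusp, $F$, $F_X$ and $F_{XX}$ lie in $(x^{p-2},y^{q-2})$. So we may take $\lambda=N(p-2)(q-2)=d^2-2\sigma d+4N$, and
$$Q=\rho^2+\rho-4N-(\rho+2-2\sigma)d .$$
At $\rho=2\sigma-2+13\kappa$ this is less than $(2\sigma+13\kappa)^2-4N-13\kappa d<0$. If $G_2$ were zero, then $F$ would divide $G_1F_X$. Since $\deg G_1<d$, the relation would be trivial. ∎

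Let $\omega=\omega_XdX+\omega_YdY+\omega_ZdZ$ define $\mathcal F$, with coprime coefficients of degree $r+1$. At a cusp, the vector fields tangent to $C$ are generated by
$$E=qx\,\partial_x+py\,\partial_y\qquad\text{and}\qquad H=F_y\,\partial_x-F_x\,\partial_y .$$
So $\mathcal F$ is given there by
$$\theta=AE+BH,\qquad \omega=A\,(qx\,dy-py\,dx)+B\,dF, \tag{2.3}$$
with holomorphic germs $A,B$. Note that $\theta F=pqAF$.

Consider an irreducible invariant curve of degree $m$ and geometric genus $\mathrm g$. On its normalization, $\mathcal F$ induces a non-zero vector field with values in $\mathcal O(r-1)$. The number of its zeros is
$$(r-1)m+2-2\mathrm g. \tag{2.4}$$

For $C$ we have $2-2\mathrm g=3d-d^2+N(M+1)$, so this number is $N+s_1d$. Parametrize a cusp by $x=t^q$, $y=\zeta t^p$, where $\zeta^q=-1$. Then $E=t\partial_t$, and $H$ is a constant multiple of $t^{M+1}\partial_t$. Putting $\epsilon_P=\min(w(A),M)$, we obtain
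$$\sum_{P\ \text{cusp}}\epsilon_P\le s_1d. \tag{2.5}$$
In particular $s_1\ge0$.

### 2.2. A closed form

The foliation $\mathcal F$ has only finitely many invariant lines. Otherwise its inflection locus would be the whole plane, and $C$ would be a line.

Choose coordinates such that $O=(1:0:0)$ is a general point and $Z=0$ contains no cusp. By Bertini's theorem, the polar curve $\omega_X=0$ is reduced. A component of it is invariant if and only if it is a line through $O$. Since $O$ lies on no invariant line, there is no such component. We work in the chart $Z=1$.

**Proposition 6.** *There is a closed rational 1-form $\xi$ on $\mathbb C^2$ with the following properties.*

*(1) Its polar divisor is defined by a polynomial $R$ of degree at most $\sigma+s_2-s_1$.*

*(2) Near a cusp, write $\xi=\xi_xdx+\xi_ydy$ and $\omega=\omega_xdx+\omega_ydy$. Then, on $C$,*
$$\xi_x=\frac{p-1}x-\frac{\partial_x\omega_x}{\omega_x},\qquad \xi_y=\frac{q-1}y-\frac{\partial_y\omega_y}{\omega_y}.$$

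*Proof.* The invariance of $C$ gives $\omega_XF_Y-\omega_YF_X=KF$ for a form $K$ of degree $r$. Together with (2.2), this shows that the column vector $\mathbf u=(F,F_X)$ satisfies a system
$$\partial_X\mathbf u=\mathsf S\mathbf u,\qquad \partial_Y\mathbf u=\mathsf T\mathbf u .$$
The entries of $\mathsf S$ and $\mathsf T$ are homogeneous rational functions of degree at most $0$, with denominators $G_2$ and $\omega_X^2G_2$ respectively.

The curvature $\mathsf S_Y-\mathsf T_X+[\mathsf S,\mathsf T]$ annihilates $\mathbf u$. After multiplication by $\omega_X^3G_2^2$, each of its rows gives a polynomial relation $B_0F+B_1F_X=0$ with
$$\deg B_1\le3(r+1)+2\deg G_2<d.$$
Such a relation is trivial. Hence the system is integrable.

Near each point outside $\omega_XG_2=0$ there is therefore a second solution $(\tilde F,\tilde F_X)$, whose Wronskian $W=F\tilde F_X-\tilde FF_X$ does not vanish. Put $\mu=W/\omega_X$. The first order equation gives
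$$F\,d\tilde F-\tilde F\,dF=\mu\,\omega. \tag{2.6}$$
The form $dW/W$ is the trace of $\mathsf S\,dX+\mathsf T\,dY$. So $\xi=d\mu/\mu$ is a globally defined closed rational form. Its $dX$-coefficient $\xi_X$ satisfies
$$-\frac{G_1}{G_2}=\xi_X+\frac{\partial_X\omega_X}{\omega_X}. \tag{2.7}$$

By (2.6), the form $\mu\omega/F^2$ is closed. Hence $\xi\wedge\omega=2\,dF\wedge\omega/F-d\omega$, which is polynomial. Let $h$ be an irreducible factor of $R$. Since $\xi$ is closed, $R\xi$ is a non-zero multiple of $dh$ at a general point of $h=0$. It follows that $h=0$ is invariant. Thus $h$ does not divide $\omega_X$, and $h_X\neq0$. In particular $\xi_X$ has a pole of the same order as $\xi$ along $h=0$.

The last term of (2.7) has a simple pole along every component of $\omega_X=0$. Hence (2.7) shows that $R\,\omega_X$ divides $G_2$. This proves (1).

By (2.6) we have $\mu\omega_x=F\tilde F_x-\tilde FF_x$, and so $\partial_x(\mu\omega_x)=F\tilde F_{xx}-\tilde FF_{xx}$. At a general point of $C$ the quotient of these expressions is $F_{xx}/F_x=(p-1)/x$. The same computation with $y$ completes the proof of (2). ∎

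### 2.3. Two invariant curves

**Proposition 7.** *There are coprime reduced forms $f_0,g_0$ dividing $R$, and a set $S_0$ of at least $\frac{14}{15}N$ cusps, with the following properties.*

*(1) At each point of $S_0$ there are coordinates in which $\mathcal F$ is generated by $E$, and $f_0,g_0,F$ are unit multiples of $x$, $y$, $x^p+y^q$.*

*(2) Every component of $f_0g_0=0$ meets $S_0$.*

*(3) Both $p\deg f_0$ and $q\deg g_0$ are at least $\frac{14}{15}d$, and their sum is at most $\frac{32}{15}d$.*

*Proof.* Since $\xi$ is closed, we can write
$$\xi=\sum_h\lambda_h\frac{dh}h+d\Bigl(\frac UR\Bigr),$$
where $h$ runs over the irreducible factors of $R$, $\lambda_h\in\mathbb C$, and $U$ is a polynomial. For a cusp $P$ put
$$D(P)=\epsilon_P+(R\cdot C)_P-p-q .$$
Since $N(p+q)=\sigma d$, Bézout's theorem, Proposition 6 (1) and (2.5) give
$$\sum_PD(P)\le s_2d. \tag{2.8}$$
If $w(A)\ge M$ or $w(R)\ge pq$, then $D(P)\ge M-p-q\ge q$.

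Suppose now that $w(A)<M$ and $w(R)<pq$. Write
$$\operatorname{in}A=x^iy^j,\qquad \operatorname{in}R=x^uy^v,\qquad \operatorname{in}h=x^{u_h}y^{v_h}.$$
Then $i<p-1$ and $j<q-1$. By (2.3), $\operatorname{in}\omega_x=x^iy^{j+1}$ and $\operatorname{in}\omega_y=x^{i+1}y^j$. By Proposition 6 (2), the functions $x\xi_x$ and $y\xi_y$ tend to $p-1-i$ and $q-1-j$ as we approach $P$ along $C$.

In particular $\xi|_C$ has at most a simple pole at $P$, so $(U/R)|_C$ has no pole there. After subtracting a constant from $U/R$, we have $(U\cdot C)_P>w(R)$. Since $w(R)<pq$, this forces $w(U)>w(R)$. So $d(U/R)$ contributes nothing to the two limits, and
$$\sum\lambda_hu_h=p-1-i,\qquad \sum\lambda_hv_h=q-1-j. \tag{2.9}$$
Hence $u,v\ge1$, and $D(P)=q(i+u-1)+p(j+v-1)$.

Thus $D(P)\ge0$ at every cusp, and (2.9) has two consequences.

* If $D(P)<q$, then $i=0$ and $u=1$. So some $h$ with $\lambda_h=p-1$ has $(h\cdot C)_P\ge q$.
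* If $D(P)<p$, then $A$ is a unit and $\operatorname{in}R=xy$. As $p\neq q$, exactly two factors $h$ vanish at $P$. One has initial form $x$ and $\lambda_h=p-1$. The other has initial form $y$ and $\lambda_h=q-1$.

Let $S_0$ be the set of cusps with $D(P)<p$. Among the factors $h$ that vanish at some point of $S_0$, let $f_0$ be the product of those with $\lambda_h=p-1$, and $g_0$ the product of those with $\lambda_h=q-1$. We homogenize both. Then (2) holds.

The hypothesis $q\le p^2/200$ gives
$$qs_2<\frac{13q}{p^2}\,d<\frac d{15}.$$
By (2.8), $\#S_0\ge N-s_2d/p\ge\frac{14}{15}N$. The inequalities $d\deg f_0\ge q\,\#S_0$ and $d\deg g_0\ge p\,\#S_0$ give the lower bounds in (3).

Let $f_1$ be the product of all $h$ with $\lambda_h=p-1$. At most $s_2d/q$ cusps have $D(P)\ge q$. Intersecting $f_1=0$ with $C$, we get $\deg f_1\ge qk-s_2$. Therefore
$$p\deg f_0+q\deg g_0\le p\deg f_1+q(\sigma+s_2-\deg f_1)\le2d+2qs_2,$$
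which completes (3).

At a point of $S_0$, the field $\theta/A$ has linear part $E$. Its eigenvalues $q,p$ are positive and non-resonant, so it is analytically linearizable by Poincaré's theorem [5]. The invariant branches of $E$ are the two axes and the curves $x^p+\lambda y^q=0$ with $\lambda\ne0$. Comparing intersection numbers with $C$ and rescaling gives (1). ∎

### 2.4. The pencil

**Proposition 8.** *There are coprime forms $F_1,F_2$ of degree $n$, with $d\le n<\frac54d$, such that $\Psi=F_1/F_2$ is a first integral of $\mathcal F$ and*
$$F_1=af^p,\qquad F_2=bg^q,\qquad F_1+F_2=cF$$
*for some forms $a,b,c,f,g$. Here every irreducible factor of $a$ has multiplicity less than $p$, every irreducible factor of $b$ has multiplicity less than $q$, and $\deg a,\deg b<d/3$.*

*Proof.* By Proposition 7 (1), the forms $F,f_0^p,g_0^q$ define a finite scheme of length at least $pq\,\#S_0\ge\frac{14}{15}d^2$. Write $p\deg f_0=(1+x_1)d$ and $q\deg g_0=(1+x_2)d$. Then $|x_1+x_2|\le\frac2{15}$, and hence $x_1x_2\le\frac1{225}$. In Proposition 4 we have
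$$\frac{Q(5d/4)}{d^2}=-\frac3{16}+\frac34(x_1+x_2)+x_1x_2+\frac1{15}\le-\frac3{16}+\frac1{10}+\frac1{225}+\frac1{15}<0 .$$
So there is a non-trivial relation $c_0F=a_0f_0^p+b_0g_0^q$ of total degree less than $\frac54d$. Its coefficients have degree less than $d/3$. None of them is zero, because $F,f_0^p,g_0^q$ are pairwise coprime and of larger degree.

The function $\Psi=a_0f_0^p/(b_0g_0^q)$ is non-constant and equals $-1$ on $C$. The form $d\Psi/\Psi$ defines a foliation of degree
$$r'\le\deg(a_0b_0f_0g_0)<\tfrac23d+\tfrac1{45}d$$
that leaves $C$ invariant. Two distinct foliations of degrees $r,r'$ are tangent along a curve of degree $r+r'+1$, which here is less than $d$. Hence this foliation is $\mathcal F$.

Cancelling the common factor of $a_0f_0^p$ and $b_0g_0^q$ gives $F_1$ and $F_2$. This factor is prime to $F$, so it divides $c_0$. Write $F_1=af^p$ and $F_2=bg^q$ with the required bounds on multiplicities.

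At a point of $S_0$, the divisor of $\Psi$ is invariant. So $\Psi$ is a unit multiple of $x^ly^m\prod(x^p+\lambda_iy^q)^{m_i}$. The equation $E\Psi=0$ gives $ql+pm+pq\sum m_i=0$, whence $p\mid l$ and $q\mid m$. By Proposition 7 (2), $a$ is prime to $f_0$ and $b$ is prime to $g_0$. Thus $a$ divides $a_0$ and $b$ divides $b_0$. ∎

## §3. Proof of Theorem II

It remains to show that $a$, $b$ and $c$ are constants. Put
$$s=\frac{pq}M\,s_1<3.14\,\kappa .$$

### 3.1. The base points

Resolve the base points of $\Psi$ by blowing up. For an exceptional curve $\Delta$ on which $\Psi$ is not constant, let $v_\Delta$ be its valuation and $n_\Delta$ the degree of $\Psi|_\Delta$. Call such a $\Delta$ *principal* if it lies over a cusp $P$ and $\tau=x^p/y^q$ is not constant on it.

For a principal curve, $v_\Delta(x):v_\Delta(y)=q:p$, and the terms of an initial form cannot cancel on $\Delta$. Hence $v_\Delta=w$, and the function field of $\Delta$ is $\mathbb C(\tau)$. In particular at most one principal curve lies over $P$. Put $n_P=n_\Delta$ if there is one, and $n_P=0$ otherwise.

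If $n_P>0$, then $\operatorname{in}F_1/\operatorname{in}F_2$ is a rational function of $\tau$ of degree $n_P$, and so $w(F_1)=w(F_2)\ge pq\,n_P$. We also have $(F_1\cdot F_2)_P\ge w(F_1)w(F_2)/pq$, as the substitution $x=x'^q$, $y=y'^p$ shows. By Bézout's theorem,
$$pq\sum n_P^2\le n^2. \tag{3.1}$$

**Proposition 9.** *We have $pq\sum n_P\ge n(d-s)$ and $\deg c\le p-2$.*

*Proof.* Write $\omega=\psi\,d\Psi$. Then $\psi$ is a homogeneous rational function of degree $r+2$, whose zeros and poles lie in finitely many members of the pencil. Restricting $F/\psi$ to a general member gives
$$n(d-r-2)=\sum_\Delta n_\Delta\,v_\Delta(F/\psi). \tag{3.2}$$
We estimate each term. At a general point of $\Delta$, use coordinates $(u,\Psi)$ with $\Delta=\{u=0\}$. The form $\omega/F=(\psi/F)\,d\Psi$ has no $du$-component.

Suppose that $\Delta$ does not lie over a cusp. Then $\omega/F$ is the sum of a holomorphic form and a holomorphic multiple of $dF/F$. Its $d\Psi$-coefficient is holomorphic, so $v_\Delta(F/\psi)\le0$.

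Over a cusp, (2.3) gives
$$\frac\omega F=-\frac{Axy}F\,\frac{d\tau}\tau+B\,\frac{dF}F .$$
If $\Delta$ is principal, this shows that $v_\Delta(F/\psi)\le w(F/xy)=M$.

Otherwise $\tau$ takes a constant value $\tau_0\in\mathbb P^1$ on $\Delta$. Put $\tau'=\tau-\tau_0$, or $\tau'=\tau$ if $\tau_0=\infty$, and write the first summand as $\chi\,d\tau'/\tau'$. Since $v_\Delta(\tau')\ne0$, the vanishing of the $du$-component forces $\chi$ to be holomorphic at a general point of $\Delta$. So again $v_\Delta(F/\psi)\le0$.

Now (3.2) gives $M\sum n_P\ge n(d-r-2)=n(Mk-s_1)$, which is the first assertion.

Every integer $m$ satisfies $3m\le m^2+2$. Summing this for $m=n_P$ over the $N$ cusps and using (3.1), we get $3n(d-s)\le n^2+2d^2$. With $e=\deg c=n-d$, this reads
$$e(d-e)\le3(d+e)s .$$
Since $e<d/4$, we first obtain $e\le5s<d/2000$. The same inequality then gives $e\le3.01s<9.5\kappa\le p-2$, by (2.1). ∎

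### 3.2. Branches at the cusps

Let $h\neq F$ be an irreducible factor, of multiplicity $m$, of a member of the pencil. Let $\beta$ be a branch of $h=0$ at a cusp. We call $\beta$ *irregular* if one of the following holds:

* $p\operatorname{ord}_\beta x<q\operatorname{ord}_\beta y$ and $q\nmid m$;
* $p\operatorname{ord}_\beta x>q\operatorname{ord}_\beta y$ and $p\nmid m$.

**Proposition 10.** *The sum of $(\beta\cdot C)$ over all irregular branches of $h=0$ is at most $3r\deg h$.*

*Proof.* Since $\theta F=pqAF$, the field induced by $\theta$ on a branch $\beta$ at a cusp vanishes to order $1+\operatorname{ord}_\beta A$. By (2.4), the sum of $\operatorname{ord}_\beta A$ over these branches is at most $r\deg h$. So it suffices to prove that
$$(\beta\cdot C)\le3\operatorname{ord}_\beta A$$
for every irregular $\beta$. We treat the first case of the definition. The argument uses only that $p,q\ge6$ are coprime, so the second case follows by symmetry.

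Put $\nu=\operatorname{ord}_\beta x$, so that $(\beta\cdot C)=p\nu$. Suppose that $\operatorname{ord}_\beta A<p\nu/3$; then also $\operatorname{ord}_\beta A<(p-2)\nu/2$. Along $\beta$ we have $A(qx\,dy-py\,dx)=-B\,dF$. The leading terms of $qx\,dy$ and $py\,dx$ do not cancel, so
$$\operatorname{ord}_\beta y\ge(p-1)\nu-\operatorname{ord}_\beta A>\operatorname{ord}_\beta A .$$
This also holds if $y$ vanishes identically on $\beta$. Hence $\operatorname{ord}_\beta A=\alpha\nu$, where $\alpha<(p-2)/2$ is the order of $A(x,0)$.

Put $l=p-2-\alpha>\alpha$ and substitute $y=x^lu$. Since $\operatorname{ord}_\beta y>l\nu$, the transform of $\beta$ passes through $x=u=0$. At this point $A$ is a unit multiple of $x^\alpha$, and
$$E=qx\,\partial_x+(p-lq)u\,\partial_u,\qquad x^{-\alpha}H=-px\,\partial_u+(\text{terms of order}\ge2).$$
So $\theta/A$ is holomorphic, with eigenvalues $q>0$ and $p-lq<0$. Such a saddle has exactly two invariant branches, which are smooth and transverse [5]. One is $x=0$. The other is the transform of $\beta$, say $u'=0$.

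Divide the member of the pencil containing $h$ by another member. The quotient is a first integral, so near the saddle it is a unit multiple of $x^{m'}u'^m$ for some $m'\in\mathbb Z$. Applying $\theta/A$ gives $qm'+(p-lq)m=0$. Hence $q\mid m$, a contradiction. ∎

### 3.3. The coefficients

**Proposition 11.** *The form $c$ is constant.*

*Proof.* Suppose that $c=h^mc_1$, where $h$ is irreducible, $h\nmid c_1$ and $m\ge1$. Note that $h$ is prime to $F_1F_2$. By Proposition 9, both $m$ and $\deg h$ are less than $p$. A branch with $p\operatorname{ord}x=q\operatorname{ord}y$ has multiplicity at least $p$. So all branches of $h=0$ at cusps are irregular.

Choose a partial derivative $\partial$ with $\partial h\ne0$. The form
$$F_1\,\partial(cF)-cF\,\partial F_1=F_1\,\partial F_2-F_2\,\partial F_1$$
is divisible by $h^{m-1}f^{p-1}g^{q-1}$. Divide it by $h^{m-1}f^{p-1}$ and restrict to $h=0$. For every branch $\beta$ of $h=0$, at any point, we get
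$$(q-1)\operatorname{ord}_\beta g\le\operatorname{ord}_\beta(afc_1\,\partial h)+\operatorname{ord}_\beta F. \tag{3.3}$$

If the center $P$ of $\beta$ is not a cusp, the last term of (3.3) can be omitted. To see this, we may assume $g(P)=0$. If $f(P)=0$ too, then $cF=af^p+bg^q$ has multiplicity at least $p$ at $P$. Then $F$ has multiplicity at least $p-\deg c\ge2$, which is excluded. So $f(P)\neq0$, and the identity $af^p=-bg^q$ on $\beta$ gives $q\operatorname{ord}_\beta g\le\operatorname{ord}_\beta a$.

Summing over all branches, using Proposition 10 and dividing by $\deg h$, we obtain
$$(q-1)\deg g\le\deg a+\deg f+\deg c+3r<0.4\,d .$$
But $(q-1)\deg g=(1-1/q)(n-\deg b)>0.6\,d$, a contradiction. ∎

**Proposition 12.** *The forms $a$ and $b$ are constant.*

*Proof.* We may now assume that $F=F_1+F_2$ and $n=d$. Let $S$ be the set of cusps with $n_P>0$. At $P\in S$, the initial forms of $F_1$ and $F_2$ have the same weight and are not proportional. Hence
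$$\operatorname{in}F_1=\lambda x^p+\mu y^q,\qquad \operatorname{in}F_2=(1-\lambda)x^p+(1-\mu)y^q,\qquad\lambda\ne\mu .$$
So $n_P=1$ and $(F_i\cdot C)_P=pq$. By Proposition 9, the points outside $S$ contribute at most $d^2-pq\,\#S\le ds$ to $F_i\cdot C$. Therefore
$$d\deg a\le ds+\sum_{P\in S}(a\cdot C)_P, \tag{3.4}$$
and the same holds with $b$ in place of $a$.

Consider first the points of $S$ with $\lambda\mu\ne0$. There the germ $F_1$ is reduced, with Milnor number $(p-1)(q-1)$, and it is a germ of the reduced curve underlying $a=0$. The total Milnor number of that curve is at most $(\deg a)^2$. So these points contribute at most
$$\frac{pq}{(p-1)(q-1)}(\deg a)^2\le0.34\,d\deg a$$
to the sum in (3.4).

At the other points of $S$, the form $\operatorname{in}F_1$ is a monomial. So no branch of $F_1=0$ there satisfies $p\operatorname{ord}x=q\operatorname{ord}y$. Now let $h$ be a factor of $a$, of multiplicity $m$ in $F_1$, that vanishes at such a point. Then $p\nmid m$. If $\operatorname{in}F_1=\lambda x^p$, the branches of $h$ have $p\operatorname{ord}x>q\operatorname{ord}y$ and are irregular. If $\operatorname{in}F_1=\mu y^q$, they are irregular unless $q\mid m$, and in that case $m=q$.

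We show that $m=q$ cannot occur, by proving that $F_1$ has no factor $h$ of multiplicity $q$. Otherwise $h=0$ meets $g=0$ at some point, and there $F=F_1+F_2$ has multiplicity at least $q>p$. This is impossible.

So at these points all branches of $a=0$ are irregular. By Proposition 10 they contribute at most $3r\deg a\le0.04\,d\deg a$. Now (3.4) gives
$$\deg a\le2s<p .$$
Since $\deg a=d-p\deg f$ is divisible by $p$, the form $a$ is constant.

It follows that $\operatorname{in}F_1$ is a $p$-th power at every $P\in S$. Thus $\mu=0$ and $\operatorname{in}F_2=(1-\lambda)x^p+y^q$. The points with $\lambda\ne1$ are estimated by Milnor numbers as before. At the points with $\lambda=1$, every branch of $b=0$ has $p\operatorname{ord}x<q\operatorname{ord}y$. Its multiplicity in $F_2$ is not divisible by $q$, so it is irregular. The same computation gives $\deg b\le2s<q$. Since $q$ divides $\deg b$, the form $b$ is constant. ∎

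### 3.4. Summary

We have shown that $F=f^p+g^q$. At a common zero $P$ of $f$ and $g$, the Jacobian ideal of $F$ lies in $(f^{p-1},g^{q-1})$. This ideal has colength $(p-1)(q-1)(f\cdot g)_P$, while the Milnor number is $(p-1)(q-1)$. So $f=0$ and $g=0$ meet transversally, and their $N$ common points are all the cusps.

Hence $V(p,q,k)$ is the image of the Zariski open set of pairs $(f,g)$ that meet transversally and give no further singular point. It is therefore irreducible. A connected equisingular family of plane curves has constant embedded topological type, so $V(p,q,k)$ contains no Zariski pair. This proves Theorem II.

**Remark.** Theorem II fails if the singular points are only required to be topologically of type $(p,q)$. Let $\varphi_j$ be the Fibonacci numbers, and put $(p,q)=(\varphi_{j-2}^2,\varphi_j^2)$ with $j\ge5$ odd. There is a plane curve $C_0$ of degree $\sqrt{pq}$ whose only singular point is a branch with the single Puiseux pair $(p,q)$. It comes from a pencil of Kashiwara; see [3, Theorem 1.1 (c)].

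Pull $C_0$ back by three general forms of degree $k\sqrt{pq}$. The resulting curve has degree $pqk$ and $pqk^2$ singular points, topologically of type $(p,q)$. Its group $G$ is a central extension of $\pi_1(\mathbb P^2\setminus C_0)$ by [11], so the abelianization of $G/Z(G)$ has order at most $\sqrt{pq}$. For $C_{p,q,k}$ this order is $pq$. The two curves therefore form a Zariski pair. Since $q<7p$, the inequalities of Theorem II hold for fixed $k$ and large $j$. We do not know whether every $C_{p,q,k}$ belongs to a Zariski pair when the analytic type is left free.
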